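\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\OL}{{\overline{L}}}
\newcommand{\OM}{{\overline{M}}}
\newcommand{\ON}{{\overline{N}}}
\newcommand{\OH}{{\overline{H}}}
\newcommand{\OX}{{\overline{X}}}
\newcommand{\tL}{{\widetilde{L}}}
\newcommand{\tH}{{\widetilde{H}}}
\newcommand{\tA}{{\widetilde{A}}}
\newcommand{\tB}{{\widetilde{B}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\trd}{\mathrm{tr.deg}}
\newcommand{\HPic}{\widehat{\mathrm{Pic}}}
\newcommand{\dmu}{\mathrm{d}\mu}
\renewcommand{\div}{\mathrm{div}}
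\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of equidistribution at fully transcendental valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The equidistribution of points of small height goes back to Szpiro--Ullmo--Zhang \cite{SUZ}, who worked at the archimedean places of a number field. Chambert-Loir \cite{CL} treated finite places, Yuan \cite{Yua} allowed semipositive metrics, and Moriwaki \cite{Mor} found a version for families. Yuan--Zhang \cite{YZ} carried these results over to quasi-projective varieties. They also asked whether small points over a finitely generated field are equidistributed at each individual valuation of that field.

For the numerical notion of smallness, Guo--Shang--Yang--Yuan \cite{GSYY} showed that the answer is negative in general and positive at fully transcendental valuations. Their proof of the positive result goes through semistable models, differential forms on Berkovich curves and transport of $0$-cycles along skeletons. The purpose of this paper is to prove the same theorem more simply, replacing that analysis by a computation with norms of polynomials.

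\subsection{The equidistribution theorem}

We use the language of adelic line bundles of \cite{YZ}. Throughout, $k$ denotes $\ZZ$ or a field, $k'$ its fraction field, and $F$ a finitely generated extension of $k'$. Put
$$
d=\trd(F/\QQ)\ \text{ if } k=\ZZ,\qquad d=\trd(F/k)-1\ \text{ if $k$ is a field}.
$$
Consider a quasi-projective $F$-variety $X$ of dimension $n$ and a nef $\OL\in\HPic(X/k)$. Write $\tL$ for its image in $\HPic(X/F)$, and suppose that $\deg_{\tL}(X/F)=\tL^n$ is positive. An algebraic point of $X$ will be identified with the closed point below it.

An integrable $\OH\in\HPic(F/k)$ assigns \emph{Moriwaki heights} to a closed point $x$ and to $X$:
$$
h_\OL^\OH(x)=\frac{\OL\cdot\OH^d\cdot x}{\deg(x)},\qquad
h_\OL^\OH(X)=\frac{\OL^{n+1}\cdot\OH^d}{(n+1)\deg_\tL(X/F)}.
$$
A sequence $\{x_m\}_m$ is \emph{numerically small} if $h_\OL^\OH(x_m)\to h_\OL^\OH(X)$ for all such $\OH$. It is \emph{generic} if it eventually leaves each proper closed subset of $X$.

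A non-trivial valuation $v$ of $F$ gives a Berkovich space $X_v^\an$ over the completion $F_v$. On it we have the probability measure $\mu_{x,v}$ of the Galois orbit of $x$ (see \S\ref{sec norms}) and the \emph{equilibrium measure}
$$
\dmu_{\OL,v}=c_1(\OL)_v^n/\deg_\tL(X/F).
$$
We say that $\{x_m\}_m$ is \emph{equidistributed at $v$} if $\mu_{x_m,v}$ converges weakly to $\dmu_{\OL,v}$.

Let $v$ be non-archimedean, and let $\Omega$ be a completed algebraic closure of $F_v$. Following Temkin \cite{Tem}, call an element of $\Omega$ \emph{topgebraic} over a subfield $E$ if it is a limit of elements algebraic over $E$. These elements form a complete algebraically closed field. The valuation $v$ is \emph{fully transcendental} if every $S\subset F_v$ such that $F_v$ is topgebraic over $k'(S)$ has at least $\trd(F/k')$ elements. Here is the theorem we prove, which is \cite[Thm.~1.3.1]{GSYY}.

\begin{thm}[Guo--Shang--Yang--Yuan]\label{main}
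Suppose that $X$ is a quasi-projective variety over $F$ and that $\OL\in\HPic(X/k)$ is nef with $\deg_\tL(X/F)>0$. Then a generic and numerically small sequence in $X(\overline F)$ is equidistributed at every fully transcendental valuation of $F$ (trivial on $k$, if $k$ is a field).
\end{thm}

In \cite{GSYY} the variety is also assumed to be geometrically integral, which we do not need. As there, equidistribution is considered at non-trivial valuations. At the trivial one, genericity alone makes the orbits converge to the trivial valuation of $F(X)$.

The case $d=0$ is \cite[Thm.~5.4.3]{YZ}. For earlier results at divisorial valuations, see Faber \cite{Fab}, Gubler \cite{Gub08}, Chen--Moriwaki \cite{CM22} and Biswas--Cai \cite{BC}. The counterexample of \cite[Thm.~1.2.1]{GSYY} shows that some condition on the valuation is necessary.

\subsection{Idea of proof}

Like \cite{GSYY}, we begin with the following result \cite[Thm.~5.4.6]{YZ}.

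\begin{thm}[Yuan--Zhang]\label{relative}
Suppose that $K$ is a number field and $k=\ZZ$, or that $K$ is a function field of one variable over a field $k$. Let $\pi:\CU\to Y$ be a flat morphism of quasi-projective $K$-varieties with generic fiber $X\to\Spec F$, so that $\dim Y=d$. Take a nef $\OL\in\HPic(\CU/k)$ with $\deg_\tL(X/F)>0$. Take a nef $\OH\in\HPic(Y/k)$ with $\OH^{d+1}=0$, whose image $\tH\in\HPic(Y/K)$ has $\tH^d>0$.

If $\{x_m\}_m$ is generic and $h_\OL^\OH(x_m)\to h_\OL^\OH(X)$, then at each place $v_0$ of $K$,
$$
\frac{c_1(\pi^*\OH|_{Z_m})_{v_0}^d}{\deg(x_m)}\longrightarrow
\frac{c_1(\OL)_{v_0}^n\,c_1(\pi^*\OH)_{v_0}^d}{\deg_\tL(X/F)}
$$
weakly on $\CU_{v_0}^\an$, where $Z_m$ is the closure of $x_m$ in $\CU$.
\end{thm}

Apart from the basic formalism of \cite{YZ}, the other results we quote are Siu's inequality and the properties of Chambert-Loir measures listed in \S\ref{sec measures}. No result of \cite{GSYY} is assumed.

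By viewing $X$ over a subfield of finite index, we may suppose that $F=K(t_1,\dots,t_d)$, with $K$ as above and $v|_K$ non-trivial. Full transcendence is used only to obtain an elementary approximation theorem (Theorem \ref{approx}). For each $\epsilon>0$, it produces another transcendence basis $\tau$ of $F/K$ such that
$$
\Big|\log|P|_v-\sum_{w}\lambda_w\log|P|_w\Big|\le\epsilon\deg P
$$
for all nonzero $P\in K[t_1,\dots,t_d]$. Here $w$ runs over the extensions of the Gauss valuation of $K(\tau)$, and the $\lambda_w$ are the normalized local degrees. The rest of the proof has four steps.

\paragraph*{Step 1: Equidistribution above Gauss valuations.}
Theorem \ref{relative}, applied to the canonical metric on the projective space with coordinates $\tau$, gives equidistribution at each $w$.

\paragraph*{Step 2: Bound the geometric heights.}
The Weil heights of the $x_m$ for the function field $F/K$ are bounded, by smallness and Siu's inequality.

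\paragraph*{Step 3: Reduce to a Lipschitz inequality.}
It then suffices to show that replacing $v$ by the average of the $w$ changes the integral of a test function by at most $2\epsilon$ times a geometric height.

\paragraph*{Step 4: Prove the Lipschitz inequality.}
The sum of $\log\max_i|a_i|$ over the Galois orbit of $x$ is the logarithm of the Gauss norm of $\Nm_{F(x)/F}(\sum_i a_i(x)T_i)$. Suitably scaled, this is a polynomial whose degree in $t$ is $\deg(x)$ times the height of $x$, so the approximation theorem applies directly. The equilibrium measure is covered by the same computation, since it is a limit of orbits of generic linear sections.

\medskip

The plan of starting at divisorial valuations and moving to $v$ with the help of a height bound is due to \cite{GSYY}. Steps 1 and 2 and Lemma \ref{change}(2) adapt arguments given there. The simplification lies in the passage to $v$. It uses no semistable models, skeletons, differential forms or transport plans, and no structure theory of topgebraic degrees. It also needs no separate continuity theorem for the equilibrium measures.

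Several of our tools have earlier sources. The polynomial in Lemma \ref{one variable} is the one used by Matignon--Ohm \cite{MO} for their uniqueness property. Comparing valuations with an error linear in the degree is modelled on the metric $d_\infty$ of Boucksom--Jonsson \cite{BJ}. Computing heights by norm forms and Chow forms is classical (see Philippon \cite{Phi}), and Lemma \ref{sections} is a form of the resultant formula for local heights (cf.\ \cite[Thm.~3.9.7]{CM21}).

\subsection{Notation and terminology}

\begin{enumerate}[(1)]
\item Varieties are integral, but not necessarily geometrically integral.
\item From now on, a \emph{valuation} is a non-trivial non-archimedean absolute value. When $k$ is a field, valuations of its extensions are trivial on $k$.
\item If $u$ is a valuation of $E$ and $U$ is a finite set of indeterminates, then $|P|_u$ denotes the largest absolute value of a coefficient of $P\in E[U]$. This defines the \emph{Gauss valuation} of $E(U)$. The residues of the indeterminates are algebraically independent over the residue field of $E$.
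\item Weak convergence of measures is tested on continuous functions with compact support.
\end{enumerate}

\section{Approximation by Gauss valuations}

This section contains all the valuation theory we need.

\subsection{Norms of polynomials}\label{sec norms}

Let $E'/E$ be a finite extension and $u$ a valuation of $E$. List the $E$-embeddings $\sigma:E'\to\overline{E_u}$, repeating each as often as the inseparable degree. For a valuation $w$ of $E'$ above $u$, let $n_w\geq1$ be the number of entries inducing $w$. Then $\sum_{w|u}n_w=[E':E]$. The norm of a nonzero $P\in E'[U]$ is $\prod_\sigma\sigma P\in E[U]$, so Gauss's lemma gives
\begin{equation}\label{norm formula}
\log|\Nm_{E'/E}P|_u=\sum_{w|u}n_w\log|P|_w.
\end{equation}
In this notation, the measure of a closed point $x\in X$ is
$\mu_{x,v}=\deg(x)^{-1}\sum_{w|v}n_w\delta_w$,
where the valuations $w$ of $F(x)$ are viewed as points of $X_v^\an$.

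\subsection{The approximation theorem}

Let $F/K$ be a finitely generated extension of arbitrary fields, and let $v$ be a valuation of $F$ that is non-trivial on $K$. Call a transcendence basis $t=(t_1,\dots,t_d)$ of $F/K$ \emph{admissible} for $v$ if no $t_i$ is topgebraic over $K(t_1,\dots,t_{i-1})$. For any transcendence basis $\tau$, write $\gamma_\tau$ for the Gauss valuation of $K(\tau)$ extending $v|_K$.

\begin{thm}[approximation]\label{approx}
Suppose that $F=K(t)$ with $t$ admissible for $v$, and let $\epsilon>0$. Then $F/K$ has a transcendence basis $\tau$ such that
$$
\left|\log|P|_v-\frac{\log|\Nm_{F/K(\tau)}P|_{\gamma_\tau}}{[F:K(\tau)]}\right|\le\epsilon\deg_tP
$$
for every finite set $U$ of indeterminates and every nonzero $P\in K[t,U]$. Here $\deg_t$ is the total degree in $t$.
\end{thm}

We first treat one variable. Geometrically, we replace $v$ by a slightly larger disc, and make that disc the only preimage of the Gauss point under a polynomial.

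\begin{lem}\label{one variable}
Let $v$ be a valuation of a rational function field $E(y)$, non-trivial on $E$, such that $y$ is not topgebraic over $E$. For each $\epsilon>0$ there is a non-constant $\phi\in E[y]$ such that every extension $w$ to $E(y)$ of the Gauss valuation of $E(\phi)$ satisfies
$$
|P|_v\le|P|_w\le e^{\epsilon\deg P}|P|_v,\qquad 0\ne P\in E[y].
$$
\end{lem}

\begin{proof}
Let $C$ be an algebraic closure of the completion $\widehat E$, and extend $v$ to $C(y)$. By hypothesis, $r=\inf_{b\in C}|y-b|_v$ is positive. Choose $a\in C$ with $|y-a|_v<e^\epsilon r$. This condition is open in $a$, so we may take $a$ separable over $\widehat E$. By Krasner's lemma we may then perturb $a$ so that its minimal polynomial $q=\prod_i(y-a_i)$ over $\widehat E$ lies in $E[y]$.

The function $\theta(\rho)=\prod_i\max\{\rho,|a-a_i|\}$ is continuous and strictly increasing for $\rho>0$. As $|E^\times|\neq\{1\}$, there are a real number $\rho$, an integer $\nu\ge1$ and $c\in E^\times$ with
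$$
|y-a|_v<\rho<e^\epsilon r,\qquad \theta(\rho)^\nu=|c|.
$$
Set $\phi=q^\nu/c$.

Let $w$ be as in the statement. Then $|\phi|_w=1$, and the residue of $\phi$ is transcendental over the residue field of $E$. In particular $w$ extends to $C(y)$, compatibly with the valuation of $C$. Composing with an automorphism of $C/\widehat E$, we may assume that $|y-a|_w\le|y-a_i|_w$ for all $i$. Then $|y-a_i|_w=\max\{|y-a|_w,|a-a_i|\}$. Hence $\theta(|y-a|_w)=|q|_w=\theta(\rho)$, that is, $|y-a|_w=\rho$.

Suppose that $|y-b|_w<\rho$ for some $b\in C$. Then each $(b-a_i)/(y-a_i)$ has residue $1$, so $\phi$ has the same residue as $\phi(b)\in C$. This contradicts the transcendence of that residue. Thus $a$ is nearest to $y$ among all elements of $C$, and
$$
|y-b|_w=\max\{\rho,|a-b|\}=\max\{\rho,|y-b|_v\},\qquad b\in C.
$$
Since $\rho<e^\epsilon r\le e^\epsilon|y-b|_v$, the lemma holds for $P=y-b$. The general case follows by factoring $P$ over $C$.
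\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We use induction on $d$, the case $d=0$ being trivial. Put $t'=(t_1,\dots,t_{d-1})$, $E=K(t')$ and $u=v|_E$. Apply Lemma \ref{one variable} to $y=t_d$ and $\epsilon/2$, obtaining $\phi\in E[t_d]$ of some degree $l$.

The ring $E[t_d]$ is free of rank $l$ over $E[\phi]$. Let $M$ be the matrix of multiplication by $t_d$ in some basis. Choose a nonzero $\delta\in K[t']$ and an integer $c\ge1$ such that $\delta,\delta t_1,\dots,\delta t_{d-1}$ and the entries of $\delta M$ lie in $K[t',\phi]$ and have degree at most $c$ in $t'$. Let $\tau'$ be given by the induction hypothesis for $E$ and $\epsilon/(4c)$. We claim that $\tau=(\tau',\phi)$ works.

Take a nonzero $P\in K[t,U]$, and put $D=\deg_tP$ and
$$
Q=\Nm_{F/E(\phi)}P=\det P(t',M,U)\in E[\phi,U].
$$
We regard $\phi$ as one more indeterminate over $E$. Apply the lemma to the coefficients of $P$ as a polynomial in $U$. Together with \eqref{norm formula}, this gives
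\begin{equation}\label{first half}
\Big|\log|P|_v-\frac1l\log|Q|_u\Big|\le\frac\epsilon2D.
\end{equation}
The entries of $\delta^DP(t',M,U)$ lie in $K[t',\phi,U]$ and have degree at most $cD$ in $t'$. So $Q$ is the quotient of the polynomials $\delta^{lD}Q$ and $\delta^{lD}$, both of degree at most $clD$ in $t'$. The induction hypothesis, applied to each of them, yields
\begin{equation}\label{second half}
\left|\log|Q|_u-\frac{\log|\Nm_{E/K(\tau')}Q|_{\gamma_{\tau'}}}{[E:K(\tau')]}\right|\le\frac\epsilon2\,lD.
\end{equation}
Finally, $\Nm_{E/K(\tau')}Q=\Nm_{F/K(\tau)}P$ and $[F:K(\tau)]=l\,[E:K(\tau')]$, while $\gamma_\tau$ is the Gauss extension of $\gamma_{\tau'}$ in the variable $\phi$. Dividing \eqref{second half} by $l$ and adding \eqref{first half} proves the claim.
\end{proof}

\section{Preliminaries on measures and heights}

Here we record the standard facts that we quote, followed by three short lemmas.

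\subsection{Chambert-Loir measures}\label{sec measures}

Let $Z$ be a projective scheme of pure dimension $n$ over a complete valued field. Line bundles $\OM_1,\dots,\OM_n$ with model metrics define a measure $c_1(\OM_1)\cdots c_1(\OM_n)$ on $Z^\an$ with the following properties; see \cite{CL} and \cite[\S8]{BE}.

\begin{enumerate}[(a)]
\item It is multilinear in the $\OM_i$ and linear in the fundamental cycle of $Z$. It is compatible, by push-forward, with birational morphisms and with extension of the base field.
\item If the metrics come from line bundles $\CL_i$ on a flat projective model $\CZ$, it is carried by points reducing to generic points of the special fiber. If the valuation is discrete and $\CZ$ is normal with special fiber $\sum_V m_VV$, it equals $\sum_Vm_V(\CL_1\cdots\CL_n\cdot V)\,\delta_V$, where $\delta_V$ is the Dirac mass at the point defined by $V$.
\item (Poincar\'e--Lelong.) For a model function $g$ and a regular section $\ell$ of $\OM$,
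$$
\int_{Z^\an}g\,c_1(\OM)^n=\int_{\div(\ell)^\an}g\,c_1(\OM)^{n-1}-\int_{Z^\an}\log\|\ell\|\,c_1(\CO(g))c_1(\OM)^{n-1}.
$$
Here $\CO(g)$ is the trivial bundle with $\|1\|=e^{-g}$.
\end{enumerate}

For a quasi-projective variety $X$ over $F$ and a valuation $v$ of $F$, we need two further facts. They are applied to each component of $X_{F_v}$, counted with its multiplicity.

\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item Measures and intersection numbers of integrable adelic line bundles are multilinear. For limits of nef models, they are the weak limits and the limits of those of the models \cite[\S3.6, \S4.1]{YZ}.
\item For nef $\OL$, the measure $c_1(\OL)_v^n$ is positive of total mass $\deg_\tL(X/F)$ \cite[Thm.~1.2]{Guo}.
\end{enumerate}

By (e), no mass is lost in the weak limits of (d), or in an equidistribution statement. Both may therefore be tested on all \emph{bounded} continuous functions.

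By definition, a nef $\OL$ admits an $\OM$ such that $\OM$ and all $j\OL+\OM$, $j\ge1$, are limits of nef models. Consider an identity or a non-strict inequality between such integrals and intersection numbers, homogeneous of degree $n$ in $\OL$. If it holds for nef models, then by (d) it holds for $\OL+\OM/j$, and so for $\OL$. We call this \emph{reduction to models}.

\subsection{Test functions}

Let $\OX$ be a projective variety over $F$. Suppose that $(a_i)$ and $(b_j)$ are finite families of sections of a line bundle $A$ on $\OX$, each of which generates $A$. We call
$$
g=\log\frac{\max_i|a_i|}{\max_j|b_j|}
$$
a \emph{test function}. This one formula defines a model function on $\OX_v^\an$ for every valuation $v$ of $F$. The next lemma is Gubler's density theorem \cite[Thm.~7.12]{Gub98}, with sections defined over $F$ instead of $F_v$.

\begin{lem}\label{density}
Rational multiples of test functions are uniformly dense in $C(\OX_v^\an)$.
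\end{lem}

\begin{proof}
Test functions form a group, by taking tensor products and exchanging the two families. Adjoining the $b_j$ to the $a_i$ gives $\max\{g,0\}$. The constants $\log|c|_v$, $c\in F^\times$, are test functions. By the lattice form of the Stone--Weierstrass theorem, it remains to separate two given points.

Both points lie over an affine open set $\{s\ne0\}$, with $s$ a section of a very ample $A$, and they are distinct seminorms on its coordinate ring. After passing to a power of $(A,s)$, there is a section $s'$ such that $|s'/s|$ separates them. Let $(s_j)$ generate $A$. As $|c|_v\to0$, the test function of the families $(s',cs_j)$ and $(s,cs_j)$ tends to $\log|s'/s|$ at both points, so it eventually separates them.
\end{proof}

\subsection{Generic linear sections}

Let $\OX$ be a projective variety of dimension $n$ over $F$, and let $M$ be a line bundle generated by sections $s_0,\dots,s_r$. At a valuation $v$, give it the metric $\|s\|=|s|/\max_j|s_j|$. Introduce indeterminates $U=(U_{ij})$, let $v'$ be the Gauss extension of $v$ to $F'=F(U)$, and set
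$$
\ell_i=\sum_{j=0}^rU_{ij}s_j,\qquad i=1,\dots,n.
$$
The section $\ell_i$ does not vanish identically on any subvariety defined without its own variables. Hence the divisors $\div(\ell_i)$ meet properly, in an effective $0$-cycle $\sum_xm_x[x]$ on $\OX_{F'}$.

\begin{lem}\label{sections}
For every test function $g$ on $\OX$,
$$
\int g\,c_1(\OM)_v^n=\sum_xm_x\deg(x)\int g\,\mu_{x,v'}.
$$
\end{lem}

\begin{proof}
This is clear for $n=0$. For $n\ge1$, choose a flat projective model over the valuation ring of $F_v$ on which $g$ is defined and on which the $s_j$ generate a line bundle extending $M$. Extend scalars to the completion of $F(U_{10},\dots,U_{1r})$; by (a), the integral is unchanged. The residues of the $U_{1j}$ are algebraically independent, so $\ell_1$ vanishes at no generic point of the new special fiber. Thus $\|\ell_1\|=1$ at the points described in (b), and the last term of (c) is zero. This leaves the integral of $g\,c_1(\OM)^{n-1}$ over $\div(\ell_1)$, and we conclude by induction, applied to its components.
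\end{proof}

\subsection{Change of the base fields}\label{sec change}

From here on, $K$ denotes $\QQ$ if $k=\ZZ$. If $k$ is a field, it denotes a subfield $k(\varpi)$ of $F$ with $\varpi$ transcendental over $k$. In both cases $d=\trd(F/K)$. The image of $\OL$ in $\HPic(X/K)$ is nef and is written $\tL_K$.

Let $\overline\CO(1)$ be the tautological bundle on $\PP_k^r$. If $k=\ZZ$, give it the canonical metric $|s|/\max_i|z_i|$ at infinity. It is nef, and $\overline\CO(1)^{r+1}=0$. A \emph{standard polarization} is the pull-back of $\overline\CO(1)$ to $\HPic(F/k)$ by a point of $\PP^r(F)$, for some $r$. By the Segre embedding, a sum of standard polarizations is standard. We say that $\{x_m\}_m$ is \emph{small for standard polarizations} if $h_\OL^\OH(x_m)\to h_\OL^\OH(X)$ for all standard $\OH$. Numerically small sequences have this property.

\begin{lem}\label{change}
Let $\{x_m\}_m$ be small for standard polarizations.
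\begin{enumerate}[(1)]
\item Let $F_0\supset k$ be a subfield of finite index in $F$. The sequence remains small for standard polarizations when $X$ is viewed over $F_0$. If it is equidistributed at a valuation $u$ of $F_0$, then it is equidistributed at each valuation $w$ of $F$ above $u$.
\item If $d\ge1$, the sequence remains small for standard polarizations when $(k,\OL)$ is replaced by $(K,\tL_K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Passing to $F_0$ multiplies $\deg(x_m)$ and $\deg_\tL(X/F)$ by $[F:F_0]$ and leaves the numerators of the heights unchanged. This proves the first assertion.

The space $X_u^\an$ is the disjoint union of the open and closed subsets $X_w^\an$. Over a completed algebraic closure of $F_{0,u}$, the fundamental cycle of $X$ is the sum of those of its conjugates under the embeddings listed in \S\ref{sec norms}. By (a), the restrictions of $\mu_{x_m,u}$ and $\dmu_{\OL,u}$ to $X_w^\an$ are therefore $\mu_{x_m,w}$ and $\dmu_{\OL,w}$, both multiplied by $n_w/[F:F_0]$. This proves the second assertion.

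(2) Put $\varpi=2$ if $k=\ZZ$. The point $(1:\varpi)\in\PP^1(K)$ defines a standard polarization $\ON$ that comes from $K$, where it has some degree $c>0$. Its image in $\HPic(F/K)$ is trivial. An intersection number over $k$ with a factor $\ON$ is $c$ times the intersection number over $K$ of the remaining factors. Indeed, this is the projection formula for models, and it passes to limits. So, for a standard $\OH$ with image $\tH\in\HPic(F/K)$,
$$
h_\OL^{\OH+\ON}-h_\OL^{\OH}=d\,c\,h_{\tL_K}^{\tH},
$$
both at closed points and at $X$. Every standard polarization over $K$ arises as such an $\tH$.
\end{proof}

\section{Proof of the equidistribution theorem}

We now carry out the four steps. Throughout this section, $X$ and $\OL$ are as in Theorem \ref{main}, $K$ is as in \S\ref{sec change}, and $\{x_m\}_m$ is generic and small for standard polarizations.

\subsection{Step 1: Equidistribution above Gauss valuations}

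\begin{prop}\label{gauss}
Let $v_0$ be a valuation of $K$, let $\tau$ be a transcendence basis of $F/K$, and let $\gamma$ be the Gauss valuation of $K(\tau)$ extending $v_0$. Then $\{x_m\}_m$ is equidistributed at every valuation of $F$ above $\gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{change}(1), we may assume that $F=K(\tau)$. Raising a valuation to a power affects neither spaces nor measures, so we treat $v_0$ as a place of $K$. Spread $(X,\OL)$ out to a flat morphism $\pi:\CU\to Y$, with $Y$ open in $\PP^d_K$ and $\OL$ nef on $\CU/k$. The standard polarization $\OH$ given by $(1:\tau_1:\dots:\tau_d)$ has $\OH^{d+1}=0$ and $\tH^d=1$, so Theorem \ref{relative} applies.

The space $X_\gamma^\an$ is the fiber of $\CU_{v_0}^\an$ over the Gauss point of $Y_{v_0}^\an$, and hence is closed. We claim that, as measures on $\CU_{v_0}^\an$,
\begin{equation}\label{fiber}
c_1(\OL)_{v_0}^n\,c_1(\pi^*\OH)_{v_0}^d=c_1(\OL)_\gamma^n.
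\end{equation}
Let $O\subset K$ be the valuation ring of $v_0$. By reduction to models and (a), we may assume that $\OL$ is given at $v_0$ by a line bundle $\CL$ on a normal projective $O$-model $\CZ$ of the function field of $X$, with a morphism $\pi:\CZ\to\PP^d_O$. Let $\eta$ be the generic point of the special fiber of $\PP_O^d$. For a component $V$ of the special fiber of $\CZ$, the projection formula gives
$$
\CL^n\cdot\pi^*\CO(1)^d\cdot V=\deg_\CL(V_\eta),
$$
read as $0$ if $V_\eta$ is empty. The local ring $\CO_\eta$ is the valuation ring of $\gamma$, and it has the same uniformizer as $O$. Thus formula (b), applied to $\CZ$ and to $\CZ\times_{\PP^d_O}\Spec\CO_\eta$, gives \eqref{fiber}. (Both rings are excellent, so completing them preserves normality.)

The same computation with $x_m$ in place of $X$ gives $c_1(\pi^*\OH|_{Z_m})_{v_0}^d=\deg(x_m)\mu_{x_m,\gamma}$. Theorem \ref{relative} now says that $\mu_{x_m,\gamma}\to\dmu_{\OL,\gamma}$ weakly on $\CU^\an_{v_0}$. By Tietze's theorem, every function in $C_c(X_\gamma^\an)$ extends to one in $C_c(\CU_{v_0}^\an)$, and the proposition follows.
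\end{proof}

The remaining steps extend this proposition to the following statement, which also contains the variant \cite[Thm.~4.2.3]{GSYY} of the main theorem.

\begin{thm}\label{general}
Let $v$ be a valuation of $F$ that is non-trivial on $K$. If some transcendence basis of $F/K$ is admissible for $v$, then $\{x_m\}_m$ is equidistributed at $v$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} by Theorem \ref{general}]
Let $v$ be fully transcendental. If $k=\ZZ$ and $v|_\QQ$ is trivial, then $d\ge1$, and Lemma \ref{change}(2) lets us replace $(\ZZ,\OL)$ by $(\QQ,\tL_\QQ)$. The measures at $v$ do not change, since $\QQ$ lies in the valuation ring of $v$. If $k$ is a field, choose $\varpi\in F$ with $0<|\varpi|_v<1$; it is transcendental over $k$. In all cases we may thus assume that $v$ is non-trivial on $K$.

Let $t$ be any transcendence basis of $F/K$. Together with $\varpi$, if $k$ is a field, it forms a transcendence basis $S$ of $F/k'$. If some $t_i$ were topgebraic over $K(t_1,\dots,t_{i-1})$, then all of $F_v$ would be topgebraic over $k'(S\setminus\{t_i\})$, contrary to full transcendence. So $t$ is admissible.
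\end{proof}

\subsection{Step 2: Bound the geometric heights}

We turn to Theorem \ref{general}, and fix an admissible basis $t$. The case $d=0$ is Proposition \ref{gauss}. By Lemma \ref{change}(1), we may therefore assume from now on that
$$
F=K(t_1,\dots,t_d),\qquad d\ge1.
$$
Let $\tH\in\HPic(F/K)$ be given by $\CO(1)$ on the model $\PP^d_K$ with coordinates $t$.

Fix a projective compactification $\OX$ of $X$ and a test function $g$ on it, given by families $(a_i)$ and $(b_j)$. Together the two families define a morphism $\psi:\OX\to\PP^N_K$. Let $\tA=\psi^*\CO(1)$, a nef element of $\HPic(X/K)$. For a closed point $x$ of $\OX$, put
$$
h(x)=\frac{\tA\cdot\tH^{d-1}\cdot x}{\deg(x)}\ \ge0.
$$
The numerator is an ordinary intersection number on a projective model of $F(x)$ over $K$.

\begin{lem}\label{bounded}
The sequence $\{h(x_m)\}_m$ is bounded.
\end{lem}

\begin{proof}
The bundle $\tB=\tL_K+\tH$ is nef on $X/K$, and
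$\tB^{n+d}\ge\tL_K^n\cdot\tH^d=\deg_\tL(X/F)>0$.
Siu's inequality for nef adelic line bundles \cite[Thm.~5.2.2]{YZ} states that
$$
\widehat{\mathrm{vol}}(c\tB-\tA)\ge(c\tB)^{n+d}-(n+d)(c\tB)^{n+d-1}\cdot\tA,
$$
and the right side is positive for a large integer $c$. Hence a positive multiple of $c\tB-\tA$ has a nonzero effective section. By genericity, this section does not vanish at $x_m$ for large $m$. Restricting it to $x_m$ and intersecting with $\tH^{d-1}$, where $\tH$ is nef, we obtain
$$
h(x_m)\le c\,\big(h_{\tL_K}^\tH(x_m)+1\big).
$$
The right side converges by Lemma \ref{change}(2).
\end{proof}

\subsection{Step 3: Reduce to a Lipschitz inequality}

Given $\epsilon>0$, take $\tau$ as in Theorem \ref{approx}. For the valuations $w$ of $F$ above $\gamma_\tau$, put $\lambda_w=n_w/[F:K(\tau)]$. For a quantity $f(u)$ depending on a valuation $u$ of $F$, write
$$
\Delta_u\,f(u)=f(v)-\sum_{w|\gamma_\tau}\lambda_wf(w).
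$$
By \eqref{norm formula}, the approximation theorem takes the form
\begin{equation}\label{close}
\big|\Delta_u\log|P|_u\big|\le\epsilon\deg_tP,\qquad 0\ne P\in K[t,U].
\end{equation}
The next theorem transfers this estimate from polynomials to measures.

\begin{thm}[Lipschitz inequality]\label{lipschitz}
\leavevmode
\begin{enumerate}[(1)]
\item For every closed point $x$ of $\OX$, we have
$\displaystyle\Big|\Delta_u\int g\,\mu_{x,u}\Big|\le2\epsilon\,h(x)$.
\item We have
$\displaystyle\Big|\Delta_u\int g\,c_1(\OL)_u^n\Big|\le2\epsilon\,\tA\cdot\tH^{d-1}\cdot\tL_K^n$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{general} by Theorem \ref{lipschitz}]
Put $f_m(u)=\int g\,\mu_{x_m,u}-\int g\,\dmu_{\OL,u}$. By Theorem \ref{lipschitz} and Lemma \ref{bounded}, we have $|\Delta_uf_m(u)|\le C\epsilon$, where
$$
C=2\sup_mh(x_m)+2\,\frac{\tA\cdot\tH^{d-1}\cdot\tL_K^n}{\deg_\tL(X/F)}
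$$
depends on neither $m$ nor $\epsilon$. The function $g$ is bounded and continuous on each $X_w^\an$, so Proposition \ref{gauss} gives $f_m(w)\to0$ for the finitely many $w$ above $\gamma_\tau$. Thus $\limsup_m|f_m(v)|\le C\epsilon$. As $\epsilon$ is arbitrary, $f_m(v)\to0$.

This holds for every test function $g$. Since we are dealing with probability measures, Lemma \ref{density} extends the convergence to $C(\OX_v^\an)$, which contains $C_c(X_v^\an)$.
\end{proof}

\subsection{Step 4: Prove the Lipschitz inequality}

\subsubsection{Closed points}

Trivialize $A$ at $x$, so that $a_i(x),b_j(x)\in F(x)$, and form the polynomial
$$
R(T,T')=\Nm_{F(x)/F}\Big(\sum_ia_i(x)T_i+\sum_jb_j(x)T_j'\Big)\in F[T,T'].
$$
Both $R(T,0)$ and $R(0,T')$ are nonzero. By \eqref{norm formula}, at every valuation $u$ of $F$,
\begin{equation}\label{orbit}
\deg(x)\int g\,\mu_{x,u}=\log|R(T,0)|_u-\log|R(0,T')|_u.
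\end{equation}
Let $R_0$ be a multiple of $R$ by an element of $F^\times$ whose coefficients lie in $K[t]$ and have no common factor. Then \eqref{orbit} also holds for $R_0$. In view of \eqref{close}, part (1) follows from the equality
\begin{equation}\label{degree}
\deg_tR_0=\deg(x)\,h(x).
\end{equation}

To check it, take a normal projective model $S$ of $F(x)$ over $K$ on which $t$ and $\psi$ define morphisms $\pi:S\to\PP_K^d$ and $\psi:S\to\PP^N_K$. The bundle $\psi^*\CO(1)$ is represented by the divisor
$$
D=-\sum_V\min_{i,j}\{\ord_Va_i(x),\,\ord_Vb_j(x)\}\,V.
$$
Formula \eqref{norm formula}, applied at the prime divisors $\Theta$ of $\PP^d_K$, gives
$$
\pi_*D=-\sum_\Theta\ord_\Theta(R)\,\Theta,
$$
where $\ord_\Theta(R)$ is the least order of a coefficient of $R$. Replacing $R$ by $R_0$ alters the right side by a principal divisor, and turns it into $\deg_tR_0$ times the hyperplane at infinity. Intersecting with $\CO(1)^{d-1}$ proves \eqref{degree}, and hence part (1).

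This argument is valid over any field $K$, on any projective variety over $K(t)$, and for any valuations satisfying \eqref{close}.

\subsubsection{The equilibrium measure}

By reduction to models, we may assume that $\OL$ comes from a nef $\QQ$-line bundle $\CL$ on a projective model of $X$ over $k$. Archimedean metrics play no role in part (2). Add a small multiple of an ample bundle, which by multilinearity may afterwards tend to $0$, and rescale. We may then assume that $\CL$ is generated by global sections $s_0,\dots,s_r$. At every valuation of $F$, the metric of $\OL$ is now $\|s\|=|s|/\max_j|s_j|$.

By taking the closure of a graph, choose a projective variety $W$ over $K$ with a morphism to $\PP_K^d$ whose generic fiber is a compactification of $X$ dominating $\OX$, and such that $\psi$ and $(s_0:\dots:s_r)$ extend to morphisms on $W$. Replace $\OX$ by that generic fiber. Then $\tA$, $\tH$ and $\tL_K$ are globally generated line bundles on $W$.

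Take $U$, the sections $\ell_i$ and the cycle $\sum_xm_x[x]$ of Lemma \ref{sections}; they do not depend on the valuation. Put $K'=K(U)$, so that $F'=K'(t)$. The Gauss extensions to $F'$ of $v$ and of the $w$ satisfy \eqref{close} with $K'$ in place of $K$. Indeed, \eqref{close} allows additional indeterminates, and denominators in $K[U]$ have degree $0$ in $t$. So part (1) holds over $K'$, and Lemma \ref{sections} gives
$$
\Big|\Delta_u\int g\,c_1(\OL)_u^n\Big|\le2\epsilon\sum_xm_x\,\tA\cdot\tH^{d-1}\cdot x.
$$

The divisors $\div(\ell_i)$ also meet properly on $W_{K'}$, in an effective cycle of class $\tL_K^n$. The components of this cycle dominating $\PP^d_{K'}$ are the closures of the points $x$, with multiplicities $m_x$. The other components have non-negative degree against $\tA\cdot\tH^{d-1}$. Therefore
$$
\sum_xm_x\,\tA\cdot\tH^{d-1}\cdot x\le\tA\cdot\tH^{d-1}\cdot\tL_K^n.
$$
This establishes part (2) of Theorem \ref{lipschitz}, and with it Theorems \ref{general} and \ref{main}. \qed

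\end{document}
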